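# A short proof of the Bruin–Schleicher bounds on the dimension of biaccessible angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin and Schleicher bounded the Hausdorff dimension of the biaccessible angles of quadratic Julia sets, and of the Mandelbrot set, in terms of the kneading sequence. We give a short elementary proof of both theorems, with the same constants. The upper bounds come from the triangle inequality for one metric on the circle, and the lower bounds from explicit loops in a graph. The argument also improves the upper bound $\sqrt{7/R}$ near the main molecule to $O(\log^2R/R)$.

## 1. Statements and background

Let $\mathbb T=\mathbb R/\mathbb Z$ and $D(x)=2x$. We write $\sigma$ for the shift and $\dim$ for Hausdorff dimension. Logarithms are natural.

Fix $\theta\in(0,1)$; for $\theta=0$ the invariants below are not defined. The pair $\ell=\{\theta/2,(\theta+1)/2\}$ divides $\mathbb T$ into open halves $H_0\ni0$ and $H_1\ni\theta$. The *$\theta$-itinerary* of $x$ has $n$-th entry $0$, $1$ or $\star$ according as $D^{n-1}x$ lies in $H_0$, $H_1$ or $\ell$. The countably many angles whose itinerary contains $\star$ are *precritical*. The *kneading sequence* $\nu=\nu(\theta)$ is the itinerary of $\theta$.

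Put $\rho(i)=\inf\{n>i:\nu_n\ne\nu_{n-i}\}$. The *internal address* is given by $S_0=1$ and $S_{j+1}=\rho(S_j)$. Define
$$N=1+\inf\{n>1:\nu_n=1\},\qquad \kappa=\sup\{k: S_0\mid S_1\mid\dots\mid S_k<\infty\},\qquad R=S_{\kappa+1},$$
with $R=\infty$ if $\kappa=\infty$. The angles with $R=\infty$ are those of the main molecule. With $M=\lfloor N/2\rfloor-1$, let
$$U(N)=1-\frac1{2^N\log 2^N},\qquad 
L(N)=\begin{cases}0&N=3,4,\\ 1/2&N=5,\\ 1-\dfrac1{2^M\log 2^M}&N\ge6,\end{cases}$$
and $L(\infty)=U(\infty)=1$. Finally, let
$$\mathcal I(N,R)=\Big[\max\{L(N),1/R\},\ \min\{U(N),\sqrt{7/R}\}\Big].$$

Add one point of $\ell$ to $H_0$ and the other to $H_1$. Then $D$ maps each half bijectively onto $\mathbb T$, preserving cyclic order. Let $g_0,g_1$ be the inverses. The *precritical pairs of generation $k\ge0$* are the images of $\ell$ under compositions of $k$ of these maps. (The assignment of the two points matters only for periodic $\theta$, and either choice is allowed.) A *periodic parameter pair* consists of two periodic angles whose parameter rays land together. Following [BS, Definition 3.3]:

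- $\mathrm{Biac}_\theta$ is the set of $x$ for which some $y\ne x$ is not separated from $x$ by any precritical pair.
- $\mathrm{Biac}$ is the set of $\theta$ with non-periodic kneading sequence for which some $\theta'\ne\theta$ is not separated from $\theta$ by any periodic parameter pair.

**Theorem A** ([BS, Theorem 2.4]). *For every $\theta\in(0,1)$ we have $\dim \mathrm{Biac}_\theta\in\mathcal I(N,R)$. In particular, the dimension is less than $1$ unless $\theta=1/2$.*

**Theorem B** ([BS, Theorem 2.5]). *Let $\Theta$ be the set of angles with prescribed values of $N<\infty$ and $R$, and optionally of $S_\kappa$ or $\kappa$. If $\Theta\neq\emptyset$, then $\dim(\mathrm{Biac}\cap\Theta)\in\mathcal I(N,R)$.*

The wording in [BS] prescribes only $N$ and $S_\kappa$, although the interval depends on $R$. The resulting set is a countable union of our sets. Both ends of $\mathcal I(N,R)$ are non-increasing in $R$, so Theorem B covers this reading too, with the least $R$ that occurs.

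**Complement.** *There is an absolute constant $C$ such that $\sqrt{7/R}$ can be replaced by $C\log^2R/R$ in both theorems.*

### Previous work

The only proof of the full statements that I know is that of [BS]. It characterizes biaccessibility by disjoint $\rho$-orbits and counts the ways in which two such orbits can interlace. For Theorem B it also uses abstract Hubbard trees, the admissibility condition for kneading sequences, and a count of planar embeddings.

Parts of the theorems have other proofs. Meerkamp and Schleicher [MS] show in every degree that the dimension is less than $1$ unless the Julia set is an interval. Haßler and Schleicher [HS, Proposition 4.3] prove a bound of the type $U(N)$ for core entropy. Jung [J] gives lower bounds for core entropy from Markov matrices. Passing from entropy to dimension requires Thurston's formula, proved in general by Jung [DS, Appendix] and in all degrees by Gao [G]. Tiozzo [Ti1] and Jung [J] compare dynamical and parameter dimensions.

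### What is new

The contribution is the proof, together with the Complement. The main new step is §3.2. There the count of interlacing orbits is replaced by one use of the triangle inequality for each entry of the internal address. The passage to parameter space in §5 is made directly on the circle.

We use no Hubbard trees, admissibility or entropy theory. Theorem A is proved from the definitions. Theorem B needs in addition only the classical description of periodic parameter pairs, stated in §5.

Several ingredients have known origins. The rule for splitting a pair of angles is that of Thurston's entropy algorithm [Th], and loops in the resulting graph are used in [Ti2, G]. The metric is modelled on the weighted lap counts of Milnor and Thurston [MT]. Doubling maps with a flat piece are familiar from the theory of rotation sets; compare [BuS]. Lemma 1(i), and the use of two blocks of lengths $S_\kappa$ and $R$, appear in [BS].

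## 2. Cylinders and collapsing maps

For $e\in\{0,1\}$, let $F_e$ equal $D$ on $\overline{H_e}$ and equal the constant $\theta$ on $\overline{H_{1-e}}$. This is a continuous monotone circle map of degree one. For a binary word $w=w_1\dots w_n$, put $F_w=F_{w_n}\circ\dots\circ F_{w_1}$. Let $C_w$ be the set of angles whose itinerary begins with $w$.

**Lemma 1.** *Let $|w|=n\ge1$.*

*(i) $C_w$ is a union of at most $n$ open arcs, of total length $2^{-n}$.*

*(ii) An arc shorter than $2^{-n}$ meets at most $n+1$ of the sets $C_w$.*

*(iii) For $x\ne y$, we have $F_wx\neq F_wy$ if and only if $C_w$ meets both arcs between $x$ and $y$.*

*Proof.* (i) $D$ maps $C_{ew}$ homeomorphically onto $C_w\setminus\{\theta\}$. Use induction.

(ii) For each $k=1,\dots,n$, the arc contains at most one solution of $D^kx=\theta$. The first $n$ symbols change only at these points.

(iii) On $C_w$ we have $F_w=D^n$, and by (i) this accounts for the whole increase of $F_w$. Hence $F_wy-F_wx\equiv2^n|C_w\cap(x,y)| \pmod 1$. ∎

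For $z\in\{0,1\}^{\mathbb N}$, the set $K(z)=\bigcap_n\overline{C_{z_1\dots z_n}}$ is non-empty by compactness. Its non-precritical points have itinerary $z$. By (i), each angle lies in at most two of the sets $K(z)$.

The branch $g_0$ is $x\mapsto x/2$ on $(\theta-1,\theta)$, so
$$C_{0^k}=\big(2^{-k}(\theta-1),\,2^{-k}\theta\big).\tag{1}$$
Thus only the angle $0$ has itinerary $0^\infty$, and $N=\infty$ exactly when $\theta=1/2$. So the last sentence of Theorem A follows from the first.

Let $B_\theta$ be the set of angles that share a $\star$-free itinerary with some other angle.

**Lemma 2.** $\dim \mathrm{Biac}_\theta=\dim B_\theta$.

*Proof.* If $x,y\in H_e$, the precritical pairs separating them are exactly the $g_e$-images of those separating $Dx$ and $Dy$. By induction, two non-precritical angles have the same first $n$ symbols if and only if no pair of generation less than $n$ separates them. Hence $B_\theta\subset\mathrm{Biac}_\theta$, and every non-precritical $x\in\mathrm{Biac}_\theta\setminus B_\theta$ has a precritical partner $y$.

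Fix a precritical $y$. Two partners of $y$ can be separated only by a pair containing $y$, and each generation has at most one such pair. So for every $n$, the non-precritical partners of $y$ lie in at most $n+1$ sets $C_w$ with $|w|=n$. By Lemma 1(i) they form a set of dimension $0$. There are only countably many $y$. ∎

Call a binary sequence $z$ a *code* of $x$ if $D^{n-1}x\in\overline{H_{z_n}}$ for all $n$. Every $z$ is a code of each point of $K(z)$.

**Removing stars.** Suppose $\theta$ has period $p$. Then $\rho(i)\le p$ for $i<p$, so the internal address ends with two entries $p_0<p$. Replace every $\star$ in $\nu$ by the symbol opposite to $\nu_{p-p_0}$. This preserves the internal address. It also preserves $N$: the only case to check is $\nu=(10^{p-2}\star)^\infty$, where $p_0=p-1$ and $\star$ becomes $0$. In §§3–4 we make this replacement, so that $\nu$ is always a binary code of $\theta$.

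For finite $j\le\kappa$, put $\mu_j=(\nu_1\dots\nu_{S_j})^\infty$. By the definition of $\rho$,
$$\nu\text{ and }\mu_j\text{ first differ in place }S_{j+1}.\tag{2}$$

## 3. Upper bounds

Fix $\delta>0$, put $t=2^{-\delta}$, and let $n\ge1$. Summing over binary words, including the empty word, define
$$d(x,y)=\sum_{|w|\le n}t^{|w|}\,\mathbf 1[F_wx\ne F_wy],\qquad a(x)=d(x,\theta),\qquad A=\sup_x a(x)<\infty.$$
Each summand satisfies the triangle inequality, so $d$ does too.

**Lemma 3.** *If $A$ stays bounded as $n\to\infty$, then $\dim B_\theta\le\delta$.*

*Proof.* Let $x\ne y$ have the same $\star$-free itinerary, and choose rational angles $r,r'$ that separate them. By Lemma 1(iii), for each $n$ the angle $x$ lies in some $C_w$ with $|w|=n$ and $F_wr\ne F_wr'$. There are at most $t^{-n}d(r,r')\le 2A\,2^{\delta n}$ such words. So the angles $x$ belonging to a given pair $r,r'$ are covered by $O(n2^{\delta n})$ arcs of length at most $2^{-n}$. There are countably many pairs $r,r'$. ∎

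**Lemma 4.** *If $m\ge1$ and $x,y$ have codes that agree in the first $m-1$ places, then*
$$d(x,y)\le m+t^m\big(a(D^mx)+a(D^my)\big).\tag{3}$$

*Proof.* Splitting off the first letter of $w$ gives
$$d(x,y)\le1+t\,d(F_0x,F_0y)+t\,d(F_1x,F_1y).$$
If $x,y$ lie in opposite closed halves, the right side is $1+t(a(Dx)+a(Dy))$. If they lie in the same closed half, it is $1+t\,d(Dx,Dy)$, which is no larger by the triangle inequality. This proves the case $m=1$. The bound for the same half also gives the induction step. ∎

### 3.1. The bound $U(N)$

We may assume $N<\infty$. Put $a_i=a(D^i\theta)$. Taking $y=\theta$ and $m=1$ in (3) gives
$$A\le1+tA+ta_1,\qquad a_i\le 1+tA+ta_{i+1}.$$
Since $\nu_{N-1}=\nu_1$, taking $m=2$ gives $a_{N-2}\le2+2t^2A$. Substituting successively,
$$A\le N+\big(t+t^2+\dots+t^{N-2}+2t^N\big)A.$$
At $t=1/2$ the bracket equals $1-2^{1-N}$. For $\delta=U(N)$ we have $t=\frac12\exp(2^{-N}/N)$, so the bracket is at most $\exp(2^{-N})(1-2^{1-N})<1$. By Lemma 3, $\dim B_\theta\le U(N)$.

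### 3.2. The bound $\sqrt{7/R}$

Take finite $k\le\kappa$ and finite $m\le S_{k+1}$. For $0\le j\le k$, let $A_j$ be the supremum of $a$ over the angles with code $\mu_j$. Put $A_{-1}=A$.

Let $y$ have code $\mu_j$. Let $x$ have code $\mu_{j-1}$, or be arbitrary if $j=0$. For $j\geq1$, the two codes agree in the first $S_j-1$ places by (2), and both are fixed by $\sigma^{S_j}$ because $S_{j-1}\mid S_j$. So in all cases (3) gives
$$a(x)\le a(y)+d(x,y)\le A_j+S_j+t^{S_j}(A_{j-1}+A_j).$$
Taking the supremum over $x$,
$$(1-t^{S_j})A_{j-1}\le S_j+(1+t^{S_j})A_j.$$
Also, $\mu_k$ and $\nu$ agree in the first $m-1$ places, so $A_k\le m+2t^mA$ by (3). Chaining these inequalities gives
$$A\le c+2t^m\,\Pi\,A,\qquad \Pi=\prod_{j=0}^k\frac{1+t^{S_j}}{1-t^{S_j}},$$
where $c$ does not depend on $n$. By Lemma 3,
$$2t^m\,\Pi<1\quad\Longrightarrow\quad\dim B_\theta\le\delta.\tag{4}$$

It remains to estimate $\Pi$. Put $s=\delta\log2$ and
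$$f(u)=\log\frac{1+e^{-u}}{1-e^{-u}}=2\sum_{r\text{ odd}}\frac{e^{-ru}}r.$$
The function $f$ is positive and decreasing, and the $S_j$ are distinct positive integers. Hence
$$\log\Pi=\sum_j f(sS_j)\le\frac1s\int_0^\infty f=\frac{\pi^2}{4s}.$$
Let $\delta=\sqrt{7/m}$, where we may assume $\delta\le1$. Then $ms^2=7\log^22$ and $s\le\log2$, so
$$s\log(2t^m\Pi)\le\log^22-7\log^22+\pi^2/4<0,$$
since $\pi^2/4<2.5$ and $6\log^22>2.8$. Thus $\dim B_\theta\le\sqrt{7/m}$.

If $R<\infty$, take $k=\kappa$ and $m=R$. If $R=\infty$, then $m$ can be arbitrarily large, and the dimension is $0$.

For the Complement, use $S_j\ge2^j$ instead. For $m=R<\infty$ and $s\ge1/m$,
$$\log\Pi\le\sum_{j\ge0}f(2^j/m)=O(\log^2m).$$
Indeed, each term with $2^j\le m$ is $O(\log m)$, and the other terms have bounded sum. So (4) applies with $\delta=C\log^2m/m$ for a large absolute constant $C$.

## 4. Lower bounds

Write $\langle i\rangle=\{\theta,D^i\theta\}$ for $i\ge1$. Suppose $\rho(i)=i+m<\infty$. Then the two angles are distinct, and their codes $\nu$ and $\sigma^i\nu$ first differ in place $m$. Therefore
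$$F_{\nu_{i+1}\dots\nu_{i+m}}\langle i\rangle=\langle i+m\rangle,\qquad F_{\nu_1\dots\nu_m}\langle i\rangle=\langle m\rangle.\tag{5}$$
We record this in a graph on the positive integers. From each such $i$, draw an *up edge* $i\nearrow i+m$ and a *return edge* $i\to m$. Both have length $m$, and they are labelled by the respective words in (5). These labels differ in their last letter.

For $\delta>0$, a *$\delta$-horseshoe* is a finite set of loops at one vertex, none an initial part of another, whose labels $W_1,\dots,W_r$ satisfy
$$\sum_j2^{-\delta|W_j|}\ge1.$$
No $W_j$ is then a prefix of another. Each $W_j$ contains a $1$, because every loop uses a return edge and $\nu_1=1$.

**Lemma 5.** *Given a $\delta$-horseshoe and any binary word $v$, let $Z$ be the set of sequences $vW_{j_1}W_{j_2}\dots$. The angles in $B_\theta$ with itinerary in $Z$ form a set $E$ of dimension at least $\delta$.*

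*Proof.* Let $i$ be the base vertex. Since $F_v$ is onto, there are $x\neq y$ with $F_v\{x,y\}=\langle i\rangle$. By (5), $F_wx\ne F_wy$ for every prefix $w$ of every $z\in Z$. By Lemma 1(iii) and compactness, $K(z)$ meets both closed arcs between $x$ and $y$. For all but countably many $z$, the set $K(z)$ contains neither $x$, nor $y$, nor a precritical angle. Each such $z$ is the itinerary of two distinct angles, which lie in $E$.

Increase $\delta$ until $\sum_j2^{-\delta|W_j|}=1$, and choose the blocks independently with probabilities $2^{-\delta|W_j|}$. Since no block is a prefix of another, any given prefix of length $n$ has probability $O(2^{-\delta n})$. In particular, countable subsets of $Z$ have probability $0$.

By Lemma 1(ii), the itineraries occurring in an arc $J$ with $2^{-n-1}\le|J|<2^{-n}$ lie in a set of probability $O(n2^{-\delta n})$. For fixed $\delta'<\delta$ this is $O(|J|^{\delta'})$. So $\sum|J|^{\delta'}$ is bounded away from $0$ over all covers of $E$ by short arcs. ∎

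It remains to exhibit two horseshoes.

### 4.1. The bound $L(N)$

Let $5\le N<\infty$. Since $\nu$ begins with $10^{N-3}$, we have $\rho(i)=i+1$ for $1\le i\le N-3$. For each such $i$ there is a loop
$$1\nearrow2\nearrow\dots\nearrow i\to1$$
of length $i$. These loops form an $L(N)$-horseshoe. For $N=5$, this is the inequality $2^{-1/2}+2^{-1}\ge1$. For $N\ge6$ we have $2^{-L(N)}=e^\eta/2$, where $\eta=1/(M2^M)\ge2^{1-2M}\ge2^{3-N}$. Hence
$$\sum_{i=1}^{N-3}2^{-i}e^{i\eta}\ge\sum_{i=1}^{N-3}2^{-i}(1+i\eta)\ge1-2^{3-N}+\eta\ge1.$$
For $N=\infty$ these loops exist for all $i$, so the dimension is $1$.

### 4.2. The bound $1/R$

Let $R<\infty$, so that $1\le\kappa<\infty$. Put $q=S_\kappa$. Let $\lambda(n)$ be the largest $j\le\kappa$ with $S_j\mid n$. Two facts follow from (2).

(a) If $j<\kappa$ and $i<S_{j+1}$ is a multiple of $S_j$, then $\rho(i)=S_{j+1}$. This is because $\sigma^i\mu_j=\mu_j$.

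(b) For $n<R$, we have $\nu_n=1$ if and only if $\lambda(n)$ is even. This is because $\mu_0=1^\infty$, and $\mu_j$ arises from $\mu_{j-1}$ by flipping the entries at the multiples of $S_j$.

Put $i=R-q$ and $j=\lambda(i)$. Since $q\nmid R$, we have $j<\kappa$. Use (b) to compare $\nu_n$ with $\nu_{n+i}$ for $1\le n<q$.

- If $S_j\nmid n$, then $\lambda(n)=\lambda(n+i)$, so the symbols agree.
- If $j<\kappa-1$, they differ at $n=S_{j+1}$, where $\lambda(n)=j+1$ and $\lambda(n+i)=j$.
- If $j=\kappa-1$, they differ at the $n<q$ with $q\mid n+i$, where $\lambda(n)=\kappa-1$ and $\lambda(n+i)=\kappa$.

So $m=\rho(i)-i$ is a multiple of $S_j$, with $m\le S_{j+1}$ and $m<q$. By (a), a possibly empty chain of up edges leads from $m$ to a multiple $b<q$ of $S_{\kappa-1}$. Again by (a), $\rho(b)=\rho(q-b)=q$. We obtain two loops at $b$:
$$b\to q-b\to b,\qquad\qquad b\nearrow q\to R-q\to m\nearrow\dots\nearrow b.$$
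They begin with different edges. Their lengths are $q$ and $(q-b)+(R-q)+m+(b-m)=R$. Since $2^{-q/R}+2^{-1}>1$, they form a $(1/R)$-horseshoe.

This completes the proof of Theorem A. ∎

## 5. Parameter space

We use the following classical facts of Douady and Hubbard; see [Mi, Theorems 1.2 and 1.5, Corollary 1.3, Lemma 2.3].

**(P1)** The periodic parameter pairs partition the periodic angles in $(0,1)$ into pairs of equal period. No two pairs cross.

**(P2)** If $p<p'$ is such a pair and $p<\psi<p'$, then $p$ and $p'$ have the same $\star$-free $\psi$-itinerary.

Fact (P2) is the wake theorem, read on the parameter ray of angle $\psi$. There the dynamic rays $p,p'$ land together, and their forward images avoid the rays $\psi/2,(\psi+1)/2$, which meet at the critical point.

We also need three elementary observations.

**(O1)** *If $Dx,D^2x,\dots$ avoid an interval $J\subset(0,1)$, then the $\psi$-itinerary of $x$ is $\star$-free and is the same for all $\psi\in J$.* Indeed, its $n$-th entry is $\star$ only at $\psi=D^nx$ and is locally constant elsewhere.

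**(O2)** *Suppose two chords meet, and the ends of each share a $\star$-free $\psi$-itinerary. Then the two itineraries are equal.* This is clear if the chords have a common end. If they cross, all four ends lie in one half. There $D$ preserves cyclic order, so the image chords cross again.

**(O3)** *As $\psi$ varies, $\nu_n(\psi)$ flips exactly at the fixed points of $D^n$.* Away from these points, $\nu_n(\psi)=1$ if and only if $\lfloor(2^n-1)\psi\rfloor$ is even. At a periodic angle in $(0,1)$, one of the one-sided limits of $\nu(\psi)$ replaces every $\star$ by $0$, and the other replaces every $\star$ by $1$. This is because $D^{n-1}\psi$ moves faster than the ends of the halves. As $\psi\downarrow0$, the limit is $1^\infty$.

**Lemma 6.** *If $\theta\in\mathrm{Biac}$, then $\theta\in B_\psi$ for rational angles $\psi$ arbitrarily close to $\theta$.*

*Proof.* Put $\nu=\nu(\theta)$. The intervals $[p,p']\ni\theta$ bounded by periodic parameter pairs are nested. Let $[\alpha,\beta]$ be their intersection, or $[0,1]$ if there are none. It contains $\theta$ and its partner $\theta'$, so $\alpha<\beta$. We show that $\theta\in B_\psi$ for every $\psi\in(\alpha,\beta)$.

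First, $\alpha$ is not periodic and $\nu(\alpha)=\nu$. This is clear if $\alpha=\theta$, so let $\alpha<\theta$. Every periodic angle in $(\alpha,\theta)$ is paired with one in $[\alpha,\theta)$. Indeed, a partner above $\theta$ would contradict the definition of $\alpha$, and a partner below $\alpha$ would give a pair crossing one of the pairs around $\theta$. So the periodic angles in $(\alpha,\theta)$, possibly together with $\alpha$, are matched in pairs of equal period. By (O3), $\nu$ is a one-sided limit of $\nu(\psi)$ at $\alpha$. Since $\nu$ is not periodic, neither is $\alpha$, and $\nu(\alpha)=\nu$.

In particular $\alpha\neq0$, so there are pairs around $\theta$ converging to $\{\alpha,\beta\}$. By (P2) their orbits avoid $(\alpha,\beta)$, and hence so do the orbits of $\alpha$ and $\beta$. Passing to the limit in (P2), we see that $\alpha$ and $\beta$ have the same $\star$-free $\psi$-itinerary for every $\psi\in(\alpha,\beta)$. By (O1) with $J=[\alpha,\beta)$, this itinerary is $\nu(\alpha)=\nu$. If $\theta\in\{\alpha,\beta\}$, we are done.

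Otherwise $\alpha$, $\beta$ and $\theta$ all have $\theta$-itinerary $\nu$. Suppose $D^n\theta\in(\alpha,\beta)$ for some $n\ge1$. Then the chord from $D^n\theta$ to $D^n\alpha$ meets the chord $\alpha\beta$. So (O2) gives $\sigma^n\nu=\nu$, a contradiction. By (O1), $\theta$ therefore has $\psi$-itinerary $\nu$ for all $\psi\in(\alpha,\beta)$, as does $\alpha$. ∎

**Lemma 7.** *If a dyadic angle $\theta\in(0,1)$ has a $\delta$-horseshoe, then $\dim(\mathrm{Biac}\cap V)\ge\delta$ for every neighbourhood $V\subset(0,1)$ of $\theta$.*

*Proof.* We have $\nu(\theta)=u0^\infty$ for a word $u$ ending in $1$. Put $v=u0^k$ and $J=C_v$, with $k$ large. By (1), $C_{0^k}$ is a short arc about $0$. Pulling it back along the orbit of $\theta$ never cuts it, because $D^i\theta\ne\theta$ for $i\ge1$. So $J$ is an interval with $\theta\in J\subset V$.

Every block $W_j$ contains a $1$. So for large $k$, the word $10^k$ occurs exactly once in each sequence $z=vW_{j_1}W_{j_2}\dots$. Thus $v$ occurs only at the start of $z$, and $z$ is not periodic.

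Let $x\ne y$ have such a $\theta$-itinerary $z$. They lie in $J$ and never return to it. By (O1), both have $\psi$-itinerary $z$ for all $\psi\in J$. In particular $\nu(x)=z$.

Suppose a periodic parameter pair $p<p'$ separates $x$ from $y$. Let $\psi$ be whichever of $x,y$ lies in $(p,p')$. By (P2) and (O2), $z$ is the $\psi$-itinerary of $p$. This is periodic, a contradiction. Hence $x\in\mathrm{Biac}\cap V$. By Lemma 5, these angles $x$ form a set of dimension at least $\delta$. ∎

*Proof of Theorem B.* Suppose $R<\infty$. Membership in $\Theta$ depends only on the first $\max(N,R)$ kneading symbols. So, up to finitely many periodic angles, $\Theta$ is an open set $V$. This set is non-empty: by (O3), the sequence obtained by removing stars in §2 is a one-sided limit of kneading sequences.

By Lemma 6,
$$\mathrm{Biac}\cap V\subset\bigcup_{\psi\in V\cap\mathbb Q}B_\psi .$$
So the upper bounds of §3 carry over, including that of the Complement. The lower bounds follow from Lemma 7, applied to any dyadic angle in $V$ and the horseshoes of §4.

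Suppose $R=\infty$. Since $\Theta\ne\emptyset$, Theorem A shows that $\mathcal I(N,R)=\{0\}$. Any $\theta\in\mathrm{Biac}\cap\Theta$ has a non-periodic kneading sequence, so $\kappa=\infty$. Given $k$, all $\psi$ near $\theta$ have $\kappa(\psi)\ge k$, and hence $R(\psi)>2^k$. By Lemma 6, $\mathrm{Biac}\cap\Theta$ is covered by countably many sets $B_\psi$ of dimension at most $\sqrt{7/2^k}$. Let $k\to\infty$. ∎
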